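\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}

\title{Symmetric $1$-Dependent Colorings of Stars and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liggett and Tang studied $1$-dependent $q$-colorings of the star with $d$ infinite rays that are invariant under permutations of the colors. They proved a lower bound on $q$ of order $d/\log d$, and left existence open already for $d=3$. We show that such a coloring exists if and only if $q\geq d+2$. They also asked for a coloring that agrees along every path with the symmetric Holroyd--Liggett coloring of the integers. We construct one, invariant under all automorphisms, on every tree of maximum degree $\Delta$ when $q\geq 32\Delta$. The proofs use a random determinant, a deletion recursion, and a series of operators acting on words.
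\end{abstract}

\maketitle

\section{Introduction}

Write $[q]=\{1,\dots,q\}$. A $q$-coloring of a graph is a family $(X_v)$ of $[q]$-valued random variables, indexed by the vertices, in which neighbors almost surely receive different values. It is \emph{$1$-dependent} if its restrictions to any two sets at distance at least $2$ are independent. It is \emph{symmetric} if permuting the colors does not change its law. Holroyd and Liggett found the first stationary $1$-dependent coloring of $\Z$ in \cite{HL16}. In \cite{HL15} they gave a symmetric one for each $q\geq4$, whose law we denote by $P$.

Liggett and Tang \cite{LT} took up the simplest infinite graph with a branch point. The \emph{$d$-ray star} $S_d$ consists of a center $o$ and $d$ rays $(i,1),(i,2),\dots$, for $i\in[d]$, with each $(i,1)$ joined to $o$. By comparison with hard-core processes, they bounded the number of colors in a symmetric $1$-dependent coloring of $S_d$ from below. Their bound is $5$ for $d=3$ and $d=4$, and is asymptotic to $d/\log d$. They asked for symmetric $1$-dependent colorings of stars and regular trees, and in particular for ones that have law $P$ along every path. For $q\geq5$, they constructed such a coloring of the subgraph of $S_3$ in which two of the rays are cut down to single vertices. The problem remained open when one of these two rays is given a second vertex. With a longer range of dependence, automorphism-invariant colorings of regular trees were obtained in \cite{T} and \cite{A}.

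Our first result determines the number of colors for every star.

\begin{Theo}\label{star}
Let $d\geq2$. The star $S_d$ has a symmetric $1$-dependent $q$-coloring if and only if $q\geq d+2$.
\end{Theo}

Thus the hard-core bound is attained for $d=3$, fails for $d=4$, and has the wrong order for large $d$. The second result supplies the prescribed law along paths.

\begin{Theo}\label{tree}
Let $G$ be a tree with all degrees at most $\Delta\geq1$, and let $q\geq32\Delta$. There is a symmetric $1$-dependent $q$-coloring of $G$ that is invariant in law under all automorphisms of $G$, and whose restriction to every path has law $P$.
\end{Theo}

Theorem \ref{star} shows that the linear dependence on $\Delta$ is necessary. We do not determine the exact threshold when the law along paths is prescribed. For $S_d$ that question remains open in the range $d+2\leq q<32d$, which includes the case $d=3$, $q=5$ raised in \cite{LT}.

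Both colorings are defined in Section 2. Section 3 collects the identities and estimates that we need, and the theorems are proved in Section 4.

\section{The constructions}

A word $x=x_1\cdots x_n\in[q]^n$ has length $|x|=n$, and is \emph{proper} if consecutive letters differ. Let $\widehat x_i$ be $x$ with its $i$th letter removed. We first recall what is needed from \cite{HL15}. Fix $q\geq4$ and put
$$C(n)=T_n(\sqrt q/2),\qquad D(n)=\sqrt q\,U_{n-1}(\sqrt q/2),$$
where $T_n$ and $U_n$ are the Chebyshev polynomials. Extend $C$ and $D$ to $\Z$ as an even and an odd function respectively. Then $P(\emptyset)=1$, $P$ vanishes on improper words, and for proper $x$ of length $n\geq1$,
\begin{equation}\label{HLrec}
\sum_{i=1}^nC(n-2i+1)P(\widehat x_i)=D(n+1)P(x),\qquad
\sum_{i=1}^nD(n-2i+1)P(\widehat x_i)=0.
\end{equation}
The first identity defines $P$, and the second is in \cite[Proposition 3]{HL15}. By \cite[Theorem 1]{HL15},
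\begin{equation}\label{HLdep}
\sum_{a\in[q]}P(xay)=P(x)P(y)
\end{equation}
for all words $x$ and $y$, possibly empty.

\subsection*{The star}
We begin with a coloring of a ray whose first color is confined to a given two-element set $\Pi\subset[q]$. Let $c_1=c_2=1$ and
\begin{equation}\label{crec}
c_{i+1}=(q-2)c_i-c_{i-1}.
\end{equation}
This sequence is nondecreasing, since $q\geq4$. Call a nonempty word \emph{admissible} if it is proper and starts with a letter of $\Pi$. Put $M_\Pi(\emptyset)=1$, let $M_\Pi$ vanish on inadmissible words, and for admissible $x\in[q]^n$ set
\begin{equation}\label{Mdef}
M_\Pi(x)=\frac1{s_n}\sum_{i=1}^nc_iM_\Pi(\widehat x_i).
\end{equation}
Here $s_n>0$ is chosen to make $M_\Pi$ a probability distribution on $[q]^n$. For instance, if $\Pi=\{1,2\}$ then
$$M_\Pi(1)=\frac12,\qquad M_\Pi(12)=\frac1q,\qquad M_\Pi(13)=\frac1{2q}.$$
The recursion is that of \cite{HL15} with a different boundary condition, a device also used in \cite{LT}. Proposition \ref{ray} below shows that $M_\Pi$ defines a process on a ray.

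Next we couple two lists $L,L'\subset[q]$ of equal size. Choose $Y$ uniformly from $L$. If $Y\in L'$ put $R=Y$, and otherwise choose $R$ uniformly from $L'\setminus L$. Since $|L\setminus L'|=|L'\setminus L|$,
\begin{equation}\label{couple}
R\text{ is uniform on }L',\qquad\text{and}\qquad Y\notin L'\setminus\{R\}.
\end{equation}
So a vertex with list $L'$ can avoid $Y$ by giving up a single color, and the law of that color carries no information about $L$.

Now let $d\geq2$ and $q\geq d+2$. Choose independent uniformly random two-element sets $\Pi_1,\dots,\Pi_d\subset[q]$, and put $L_i=[q]\setminus\Pi_i$. Given these sets, do the following independently.
\begin{itemize}
\item Color $(d,1),(d,2),\dots$ according to $M_{\Pi_d}$.
\item For each $i<d$, color $(i,2),(i,3),\dots$ according to $M_{\Pi_i}$.
\item For each $i<d$, draw $(Y_i,R_i)$ from the coupling of $L=L_i$ with $L'=L_d$, and give $(i,1)$ the color $Y_i$.
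\end{itemize}
Finally, choose $X_o$ uniformly from $L_d\setminus\{R_1,\dots,R_{d-1}\}$. This set is nonempty because $|L_d|=q-2\geq d$.

\subsection*{Trees}
The operator formulation of $1$-dependence goes back to Schramm (see \cite{HL16}). Flin, Li and Suomela \cite{FLS} built colorings of $\Z$ from projections and a convergent iteration. The following construction is in the same spirit, but uses different projections and allows vertices of any degree.

Let $\cE$ be the real vector space whose basis is the set of all proper words, including $\emptyset$. For $a\in[q]$, define linear maps on $\cE$ by
$$B_az=\begin{cases}z&\text{if $z$ starts with $a$},\\ az&\text{otherwise},\end{cases}
\qquad A_a=I-B_a.$$
Define a bilinear form by $\langle z,z'\rangle=(-1)^{|z|}\one[z=z']$ for words $z,z'$. The range of $A_a$ is spanned by the vectors $z-az$ with $z$ not starting with $a$. It follows that, for all $\xi,\xi'\in\cE$,
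\begin{equation}\label{form}
\langle A_a\xi,A_a\xi'\rangle=0\qquad\text{and}\qquad\langle A_a\xi,\emptyset\rangle=\langle\xi,\emptyset\rangle.
\end{equation}
For $k\geq0$, we work on $\cE^{\otimes k}$ with
$$\Omega=\emptyset^{\otimes k},\qquad K_a=A_a^{\otimes k},\qquad N=I-\frac1q\sum_{a\in[q]}K_a,\qquad t(c,m)=\frac1qK_cN^m\Omega .$$
The tensor $t(c,m)$ is unchanged when its $k$ factors are permuted. By the second part of \eqref{form}, pairing one factor of $t(c,m)$ with $\emptyset$ gives the tensor $t(c,m)$ with $k-1$ factors.

Let $F$ be a finite forest. Let $x=(x_v)$ be any assignment of colors to its vertices, and $m=(m_v)$ any assignment of nonnegative integers. Place $t(x_v,m_v)$ at each vertex $v$, with one factor for each edge at $v$. Then pair the two factors belonging to each edge by $\langle\cdot,\cdot\rangle$. The result is a number $Q_F(x,m)$, and our cylinder probabilities will be
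\begin{equation}\label{PF}
P_F(x)=\sum_mQ_F(x,m).
\end{equation}
The terms have both signs, so convergence and positivity both require proof.

\section{Preliminary results}

The first proposition is the analogue of \eqref{HLdep} for $M_\Pi$. Its proof follows the cancellation argument of \cite{HL15}.

\begin{Prop}\label{ray}
For $q\geq4$ and all words $x,y$, possibly empty,
$$\sum_{a\in[q]}M_\Pi(xay)=M_\Pi(x)P(y).$$
\end{Prop}

\begin{proof}
Write $M=M_\Pi$. The sequences $i\mapsto C(n-2i+1)$ and $i\mapsto D(n-2i+1)$ both satisfy \eqref{crec}. They are linearly independent, since the first is positive and the second changes sign. So every solution of \eqref{crec} is a combination of them, and \eqref{HLrec} gives
\begin{equation}\label{shift}
\sum_{i=1}^{|y|}c_{j+i}P(\widehat y_i)=\lambda P(y)\qquad\text{for proper }y,
\end{equation}
where $\lambda$ depends only on $j$ and $|y|$.

We use induction on $|x|+|y|$. The case $x=y=\emptyset$ holds by normalization. Both sides vanish if $y$ is improper, or if $x$ is nonempty and inadmissible, so exclude these cases. Put $j=|x|+1$ and $n=j+|y|$. Expand $s_nM(xay)$ by \eqref{Mdef}, and sum over those $a$ for which $xay$ is admissible.

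Suppose first that $x$ and $y$ are both nonempty. For $|i-j|>1$, the excluded values of $a$ contribute zero to the $i$th term, so the induction hypothesis applies directly. For $i=j-1$, it applies once we restore the value $a=x_{j-1}$, whose contribution is $M(xy)$. The same holds for $i=j+1$ with $a=y_1$. The term $i=j$ gives $(q-2)c_jM(xy)$, because exactly two values of $a$ are excluded whenever $M(xy)\neq0$. Hence
\begin{multline}\label{expand}
s_n\sum_aM(xay)=P(y)\sum_{i<j}c_iM(\widehat x_i)+M(x)\sum_{i=1}^{|y|}c_{j+i}P(\widehat y_i)\\
+\bigl[(q-2)c_j-c_{j-1}-c_{j+1}\bigr]M(xy).
\end{multline}
The bracket vanishes by \eqref{crec}.

If $x$ is empty, then $a$ ranges over $\Pi\setminus\{y_1\}$, which has one element whenever $M(y)\neq0$. We obtain \eqref{expand} with the bracket replaced by $c_1-c_2=0$. If $y$ is empty, we obtain it with the bracket replaced by $(q-1)c_j-c_{j-1}$, and now $M(xy)=M(x)P(y)$.

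In every case, \eqref{Mdef} and \eqref{shift} show that $\sum_aM(xay)$ equals $M(x)P(y)$ times a constant depending only on $|x|$ and $|y|$. Summing over all $x$ and $y$ of these lengths shows that the constant is $1$.
\end{proof}

The next two propositions control the series \eqref{PF}. In both, we assume $q\geq32\Delta$ and use the constants
$$\theta=2/q,\qquad \mu=1.07,\qquad \eta=0.11.$$
For a linear functional $\phi$ on $\cE$ and $b\in[q]$, let
$$\|\phi\|_b=\sup_z\,\theta^{-|z|}\max\bigl\{|\phi(z)|,\ |\phi(bz)|,\ |\phi(z)-\phi(bz)|\bigr\},$$
where $z$ ranges over the proper words that do not start with $b$. Call $\phi$ \emph{basic} if $\|\phi\|_b\leq1$ for some $b$. A functional $\Phi$ on $\cE^{\otimes k}$ has \emph{size at most $s$} if it is a finite linear combination of tensor products of basic functionals, with coefficients whose absolute values sum to at most $s$. In that case $|\Phi\Omega|\leq s$. We write composition of maps as juxtaposition.

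\begin{Prop}\label{size}
Suppose that $k\leq\Delta$ and that $\Phi$ has size at most $s$. Then $\Phi K_a$ has size at most $\mu s$, and $\Phi N$ has size at most $\eta s$.
\end{Prop}

\begin{proof}
Let $\|\phi\|_b\leq1$ and $a\neq b$. We claim that
\begin{equation}\label{oneleg}
\|\phi B_b\|_b\leq1,\quad \|\phi B_a\|_a\leq\theta,\quad
\|\phi A_b\|_b\leq1,\quad \|\phi A_a\|_b\leq1+\theta+\theta^2.
\end{equation}
For any color $c$ and any $z$ not starting with $c$, the functional $\phi B_c$ takes the value $\phi(cz)$ at both $z$ and $cz$. This gives the first two bounds. The third holds because $\phi A_b(z)=\phi(z)-\phi(bz)$ and $\phi A_b(bz)=0$.

For the fourth, let $z$ not start with $b$. Then $\phi A_a(bz)=\phi(bz)-\phi(abz)$. Also $\phi A_a(z)$ is $0$ if $z$ starts with $a$, and is $\phi(z)-\phi(az)$ otherwise. The bound follows in both cases from $|\phi(az)|\leq\theta^{|z|+1}$ and $|\phi(abz)|\leq\theta^{|z|+2}$.

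Since $\theta\leq1/16$ and $k\theta\leq1/16$, we have $(1+\theta+\theta^2)^k\leq e^{17/256}<\mu$. This proves the assertion about $K_a$. For $N$, write
$$N=\frac1q\sum_{a\in[q]}\sum_{i=1}^kA_a^{\otimes(i-1)}\otimes B_a\otimes I^{\otimes(k-i)}.$$
By \eqref{oneleg}, this operator multiplies size by at most
$$\frac{k\mu\,[1+(q-1)\theta]}q\leq\frac{3\mu}{32}<\eta.\qedhere$$
\end{proof}

We now describe what happens at a vertex with $k$ children and one further edge.

\begin{Prop}\label{vertex}
Let $k\leq\Delta$ and $c\in[q]$. Let $\Phi=\phi_1\otimes\cdots\otimes\phi_k$, where $\|\phi_i\|_{b_i}\leq1$ for each $i$. Taking $t(c,m)$ with $k+1$ factors, define functionals on $\cE$ by
$$\chi_m=\bigl\langle(I\otimes\Phi)\,t(c,m),\,\cdot\,\bigr\rangle .$$
Then $\sum_m\|\chi_m\|_c\leq4/q$. If in addition $\phi_i(\emptyset)=1$ and $b_i\neq c$ for every $i$, then $\chi=\sum_m\chi_m$ satisfies $\|\chi\|_c=\chi(\emptyset)>0$.
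\end{Prop}

\begin{proof}
Use primes for operators and vectors on the last $k$ factors. Let $\psi_m(z)$ be the coefficient of $z$ in $q^{-1}(I\otimes\Phi K_c')N^m\Omega$. If $z$ does not start with $c$, then
\begin{equation}\label{chipsi}
\chi_m(z)=\chi_m(cz)=(-1)^{|z|}\psi_m(z).
\end{equation}
Expand $N^m$ using
$$N=I\otimes N'+\frac1q\sum_{a\in[q]}B_a\otimes K_a'.$$
Each product in the expansion creates a single word in the first factor. Read from right to left, a product that creates $z$ begins with some number of terms $I\otimes N'$. Then, for each letter $a$ of $z$ from last to first, it has one term $q^{-1}B_a\otimes K_a'$ followed by an arbitrary string made of that term and $I\otimes N'$.

By Proposition \ref{size}, these two kinds of term multiply size by at most $\mu/q$ and $\eta$ respectively. So $|\psi_m(z)|\leq\beta(m,|z|)$, where the numbers $\beta(m,\ell)$ satisfy
\begin{equation}\label{beta}
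\sum_m\beta(m,\ell)=\frac{\mu}{q(1-\eta)}\left(\frac{\mu/q}{1-\eta-\mu/q}\right)^{\ell}
\leq\frac{1.21}{q}\left(\frac{5\theta}{8}\right)^{\ell}.
\end{equation}
Multiply by $\theta^{-\ell}$ and sum over $\ell$. In view of \eqref{chipsi}, this gives the first assertion.

Under the additional assumptions, $\Phi K_c'\Omega'=\prod_i(1-\phi_i(c))\geq(1-\theta)^k\geq15/16$. Therefore
$$q\,\chi(\emptyset)=\sum_m\Phi K_c'(N')^m\Omega'\geq\frac{15}{16}-\frac{\mu\eta}{1-\eta}>0.8 .$$
On the other hand, if $z\neq\emptyset$ does not start with $c$, then \eqref{chipsi} and \eqref{beta} give
$$q\,\theta^{-|z|}|\chi(z)|\leq1.21\cdot\tfrac58<0.8 .$$
Since $\chi(cz)=\chi(z)$, the supremum defining $\|\chi\|_c$ is attained at $z=\emptyset$.
\end{proof}

It remains to find a way of recognizing $P$. A partition $\pi$ of $[n]$ is \emph{noncrossing} if there are no $i<j<k<\ell$ with $i,k$ in one block and $j,\ell$ in another. Let $\delta_\pi(x)$ be the indicator that $x\in[q]^n$ is constant on each block of $\pi$. Call a function on $[q]^n$ noncrossing if it is a linear combination of the $\delta_\pi$ with $\pi$ noncrossing. (These spaces are familiar from the theory of quantum permutation groups \cite{BS}, but we need nothing from that theory.)

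\begin{Prop}\label{unique}
Let $q\geq4$. Suppose that a function $P'$ on words has $P'(\emptyset)=1$, vanishes on improper words, satisfies \eqref{HLdep}, and is noncrossing on $[q]^n$ for each $n$. Then $P'=P$.
\end{Prop}

\begin{proof}
First, $P$ is itself noncrossing. By \eqref{HLrec}, on all of $[q]^n$ it is a linear combination of the functions
$$(1-\one[x_{i-1}=x_i])\,(1-\one[x_i=x_{i+1}])\,P(\widehat x_i),$$
where one factor is omitted at either end of the word. A noncrossing partition stays noncrossing if we insert a singleton, or merge the blocks of two consecutive points. So the claim follows by induction on $n$.

Now suppose that $P'=P$ on words of length less than $n$, and let $f=P'-P$ on $[q]^n$. Then $f$ vanishes on improper words. By \eqref{HLdep}, its sum over any one coordinate is zero. Every noncrossing partition $\pi$ has a block that is an interval. If this block is a singleton, then $\sum_xf(x)\delta_\pi(x)=0$, by summing first over that coordinate. If it is not, then $f\delta_\pi$ is identically zero. So $f$ is orthogonal to every noncrossing function. Since $f$ is noncrossing, $f=0$.
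\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{star}]
We first prove that $q\geq d+2$ is necessary. Let $X$ be a symmetric $1$-dependent $q$-coloring of $S_d$, and write $Y_i=X_{(i,1)}$ and $Z_i=X_{(i,2)}$. The pairs $(Y_i,Z_i)$ are independent. By symmetry, each is uniform over the ordered pairs of distinct colors. If $q\leq d$, then with positive probability the $Y_i$ use every color, and none is left for $o$.

Suppose then that $q=d+1$. For $i\in[d]$ let $\lambda_i(b)=\one[b=i]-\one[b=q]$, and consider the random $d\times d$ matrix
$$H_{ic}=\lambda_i(Z_i)\,\one[Y_i=c],\qquad i,c\in[d].$$
Since $\sum_b\lambda_i(b)=0$,
$$\E H_{ic}=\frac1{q(q-1)}\sum_{b\neq c}\lambda_i(b)=-\frac{\one[i=c]}{q(q-1)}.$$
The rows of $H$ are independent, so $\E\det H=\det\E H\neq0$.

We now compute this expectation in a second way. If $X_o=c\in[d]$, then column $c$ of $H$ is zero. If $X_o=q$, then every $Y_i$ lies in $[d]$, so row $i$ has sum $\lambda_i(Z_i)$. Add all the other columns to the first, and expand along it. In both cases we obtain
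$$\det H=\sum_{i=1}^d(-1)^{i+1}\lambda_i(Z_i)\,\one[X_o=q]\det H^{(i)},$$
where $H^{(i)}$ is $H$ without row $i$ and column $1$. The variable $\lambda_i(Z_i)$ has mean zero. By $1$-dependence, it is independent of the colors at $o$ and on the other rays. Hence $\E\det H=0$, which is a contradiction.

For sufficiency, let $q\geq d+2$ and take the process of Section 2. By Proposition \ref{ray} with $y=\emptyset$, the distributions $M_\Pi$ are consistent, so the process is well defined. It is symmetric by construction. It is proper because the sets $L_i$ and $\Pi_i$ are disjoint, and because \eqref{couple} gives $X_o\neq Y_i$ for $i<d$.

To prove $1$-dependence on a tree, it is enough to show that, for every vertex $v$, the components left by deleting $v$ have mutually independent colors. Indeed, a finite disconnected set of vertices is split by some vertex outside it, so its components are then independent by induction on their number. There are three cases.

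\emph{Case 1: $v=o$.} Given $\Pi_d$, the rays are independent. For $i<d$, the color $Y_i$ is uniform on $L_i$ whatever $L_d$ may be, so the conditional law of ray $i$ does not involve $\Pi_d$. The rays are therefore independent.

\emph{Case 2: $v=(i,1)$ with $i<d$.} Let $U$ consist of $\Pi_i$ and the colors at $(i,2),(i,3),\dots$. Let $W$ consist of all the sets, colors and variables $R_j$ belonging to the other rays. Then $U$ and $W$ are independent. By \eqref{couple}, the law of $R_i$ given $(U,W)$ is uniform on $L_d$, which depends on $W$ only. So $U$ is independent of $(R_i,W)$. Since $X_o$ is drawn using only $(R_i,W)$, it follows that $U$ is independent of $(X_o,W)$.

\emph{Case 3: $v$ lies in the part of ray $i$ colored by $M_{\Pi_i}$.} Given $\Pi_i$, this part is independent of the rest of the star. By Proposition \ref{ray}, the colors beyond $v$ are then conditionally independent of those before it, and have law $P$. As this law does not involve $\Pi_i$, they are independent unconditionally.
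\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $F$ be a finite forest with degrees at most $\Delta$. The numbers $Q_F(x,m)$ factor over the components of $F$, so we suppose at first that $F$ is a tree.

\emph{Convergence and positivity.} Choose a root $r$, and give its tensor one extra factor. Pairing this factor with $\emptyset$ recovers the original tensor. Let $F_v$ be the subtree consisting of $v$ and its descendants. If we carry out the pairings on all edges of $F_v$, then one factor at $v$ remains. Through $\langle\cdot,\cdot\rangle$ it defines a functional $\phi_{v,m}$ on $\cE$, where $m$ is now indexed by the vertices of $F_v$, and
$$\phi_{v,m}(\emptyset)=Q_{F_v}(x,m).$$
The functional at $v$ is obtained from those at its children by the multilinear map in Proposition \ref{vertex}. The first part of that proposition, applied inductively from the leaves, gives $\sum_m\|\phi_{v,m}\|_{x_v}<\infty$. So \eqref{PF} converges absolutely, and $\phi_v=\sum_m\phi_{v,m}$ satisfies $\phi_v(\emptyset)=P_{F_v}(x)$.

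If $x$ is proper, the second part gives $\|\phi_v\|_{x_v}=\phi_v(\emptyset)>0$ for every $v$. This is again by induction, after dividing the functional at each child by its value at $\emptyset$. Taking $v=r$, we find that $P_F(x)>0$. If instead two neighbors both have color $a$, then both factors on their edge lie in the range of $A_a$. In that case $P_F(x)=0$ by \eqref{form}.

\emph{Consistency and $1$-dependence.} Let $v$ be any vertex, and take it as the root. Let $\Phi$ be the tensor product of the functionals $\phi_u$ over its children $u$. Then $P_F(x)=q^{-1}\sum_m\Phi K_{x_v}N^m\Omega$, and $\Phi N^m\Omega\to0$ by Proposition \ref{size}. By the definition of $N$,
\begin{equation}\label{erase}
\sum_{x_v\in[q]}P_F(x)=\sum_{m\geq0}\Phi(N^m-N^{m+1})\Omega=\Phi\Omega=\prod_uP_{F_u}(x)=P_{F-v}(x).
\end{equation}
The identity between the outer terms extends to forests, since $P_F$ factors over components. The empty forest has value $1$.

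Thus the functions $P_F$, for $F$ ranging over the finite induced subgraphs of $G$, are consistent probability distributions on proper colorings. By Kolmogorov's theorem they define a $q$-coloring of $G$. It is $1$-dependent because $P_F$ factors over components. The definition \eqref{PF} is unchanged by isomorphisms of forests and by permutations of the colors, which gives both invariance properties.

\emph{The law along paths.} Every path in $G$ is induced. For $x\in[q]^n$, put $P'(x)=P_F(x)$, where $F$ is the path $1,\dots,n$. By \eqref{erase}, $P'$ satisfies \eqref{HLdep}. The noncrossing functions on $[q]^n$ form a finite-dimensional space, which is therefore closed. So by Proposition \ref{unique}, it suffices to show that each $Q_F(\cdot,m)$ is noncrossing.

We use the following observation. Draw a graph without crossings in a rectangle, with vertices $1,\dots,n$ in order on the top side, and mark each edge $=$ or $\neq$. Given the colors $x_1,\dots,x_n$, count the colorings of the remaining vertices for which all the marked relations hold. This count is a noncrossing function of $x$. To see this, write each indicator of $\neq$ as $1$ minus the indicator of $=$, and expand. Every term is a constant multiple of $\delta_\pi$, where $\pi$ records which top vertices are connected in some subgraph. By planarity, $\pi$ is noncrossing.

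Now expand each $t(x_v,m_v)$, using $N=q^{-1}\sum_a(I-K_a)$ and $A_a=I-B_a$. This attaches to $v$ a sequence of summation letters $a_{v,1},\dots,a_{v,m_v}$, followed by the letter $x_v$. Each letter acts, through its operator $B$, on some subset of the factors at $v$. Fix these subsets; the coefficient of such a choice does not depend on the letters. The edge $\{v,v+1\}$ then contributes
$$\langle B_{a_r}\cdots B_{a_1}\emptyset,\ B_{b_s}\cdots B_{b_1}\emptyset\rangle,$$
where $(a_i)$ and $(b_j)$ are subsequences of the letters at $v$ and $v+1$.

The word $B_{a_r}\cdots B_{a_1}\emptyset$ is $a_r\cdots a_1$ with each run of equal letters reduced to one letter. So the bracket is a sum, over $\ell$ and over the ways of cutting each of the two subsequences into $\ell$ nonempty runs, of $(-1)^\ell$ times the indicator of these relations:
\begin{itemize}
\item consecutive terms of a subsequence are equal within a run, and different across a cut;
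\item for each $j\leq\ell$, the $j$th runs of the two subsequences have equal first terms.
\end{itemize}
Place the letters at $v$ in order up a vertical segment, ending with $x_v$ on the top side of a rectangle. The relations for $\{v,v+1\}$ can be drawn in the strip between segments $v$ and $v+1$. Those of the first kind run alongside the segments, and those of the second kind form the rungs of a ladder. No two of them cross. By the observation above, summing over the letters $a_{v,j}$ gives a noncrossing function of $x$. Hence $Q_F(\cdot,m)$ is noncrossing, and $P'=P$.
\end{proof}

\begin{thebibliography}{HL16}

\bibitem[A+]{A}
A.~Akbari, X.~Coiteux-Roy, F.~d'Amore, F.~Le~Gall, H.~Lievonen, D.~Melnyk, A.~Modanese, S.~Pai, M.-O.~Renou, V.~Rozho\v{n} and J.~Suomela,
\emph{Online locality meets distributed quantum computing}, arXiv:2403.01903.

\bibitem[BS]{BS}
T.~Banica and R.~Speicher, \emph{Liberation of orthogonal Lie groups}, Adv. Math. \textbf{222} (2009), 1461--1501.

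\bibitem[FLS]{FLS}
M.~Flin, L.~Li and J.~Suomela, \emph{Quantum advantage for distributed symmetry breaking}, arXiv:2609.26788.

\bibitem[HL15]{HL15}
A.~E. Holroyd and T.~M. Liggett, \emph{Symmetric $1$-dependent colorings of the integers}, Electron. Commun. Probab. \textbf{20} (2015), no.~31.

\bibitem[HL16]{HL16}
A.~E. Holroyd and T.~M. Liggett, \emph{Finitely dependent coloring}, Forum Math. Pi \textbf{4} (2016), e9.

\bibitem[LT]{LT}
T.~M. Liggett and W.~Tang, \emph{One-dependent colorings of the star graph}, Ann. Appl. Probab. \textbf{33} (2023), 4341--4365.

\bibitem[T]{T}
\'A.~Tim\'ar, \emph{Finitely dependent random colorings of bounded degree graphs}, arXiv:2402.17068.

\end{thebibliography}

\end{document}
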